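\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A Short Proof of Mixing for Heisenberg Time-Changes]
{A Short Proof of Mixing for Time-Changes \\ of Heisenberg Nilflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avila, Forni and Ulcigrai showed that every uniquely ergodic Heisenberg nilflow has a dense space of smooth time-changes, each of which is either smoothly trivial or mixing, and that the trivial ones are cut out by countably many invariant distributions. We give a short and elementary proof of this theorem, for the same class of time-changes and with no Diophantine condition. A fourth moment computation and two passages to a weak limit replace the sharp bounds on theta sums, the sublevel set estimates, the partitions and the distortion estimates of the original argument.
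\end{abstract}

\maketitle

\section{Introduction}

This paper contains a new proof of the theorem of Avila, Forni and Ulcigrai \cite{AFU} on time-changes of Heisenberg nilflows. The theorem says that, in a dense space of smooth time-changes of a uniquely ergodic Heisenberg nilflow, mixing, weak mixing and smooth non-triviality are the same property, and that this property fails exactly on an explicit subspace of countable codimension. Apart from textbook facts, we use only the unique ergodicity of the skew-shift.

A nilflow has a linear toral flow as a factor, so it is never weak mixing. A time-change can destroy this factor and produce mixing by \emph{shearing}: an arc transverse to the flow is stretched until it follows a long piece of orbit. This mechanism appears in the work of Ko\v{c}ergin \cite{Ko} on surface flows, of Marcus \cite{Ma} on horocycle flows and of Fayad \cite{Fa1} on reparametrized linear flows. For a special flow, the amount of shear is the oscillation of the Birkhoff sums of the roof function along the arc.

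The proof in \cite{AFU} has three parts. The first shows that the Birkhoff sums of a function which is not a measurable coboundary diverge in measure. It combines a Gottschalk--Hedlund argument, a decoupling lemma based on sublevel set estimates, and a selection of good arithmetic progressions of times. The second converts this divergence into mixing, by partitioning circles into arcs with controlled stretch and distortion. The third, called \emph{cocycle effectiveness}, shows that measurable coboundaries are smooth coboundaries. It rests on sharp uniform bounds for theta sums, taken from the renormalization theory of Flaminio and Forni \cite{FF}.

Ravotti \cite{Ra} extended the method to skew-translations of higher dimensional tori. Forni and Kanigowski \cite{FK} obtained rates of mixing for generic time-changes under Diophantine conditions. The most streamlined treatment that we know is due to Avila, Forni, Ravotti and Ulcigrai \cite{AFRU}. It covers all nilmanifolds of step at least two and replaces the partitions by integral estimates along curves. Its conclusion is that a time-change in a dense class is mixing or \emph{measurably} trivial, so cocycle effectiveness is still needed to recover the theorem of \cite{AFU}.

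We go directly from a non-vanishing invariant distribution to mixing, and measurable coboundaries play no role. There are three steps.

First, the Birkhoff sums are not tight (Lemma~\ref{lemma:moments}). For this it is enough to compare their second and fourth moments, and the fourth moment is computed by summing geometric series. This is the Paley--Zygmund argument; see \cite{CKMS} for its use in the metric theory of Weyl sums.

Second, the Birkhoff sums of a single Fourier mode in the fiber are either tight or divergent in measure (Lemma~\ref{lemma:dichotomy}). This is read off from one limit measure. The idea of exchanging the two times in the cocycle identity comes from the decoupling lemma of \cite{AFU}. Earlier, Forrest had derived the growth of Weyl sums along subsequences from a lack of tightness, for a special class of frequencies (see the appendix of \cite{Fa2}). Limits of off-diagonal joinings which keep track of Birkhoff sums are a familiar tool for special flows, see \cite{FL}.

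Third, divergence implies mixing (Lemma~\ref{lemma:shear}). As in \cite{FU, FK, AFRU}, we test mixing on derivatives along the flow and integrate by parts along the sheared curves. We divide by the maximum of the shear on a circle, rather than by the shear itself. The normalized shear then converges, along subsequences, to a non-zero trigonometric polynomial, whose zeros are harmless in the limit. No set has to be removed and no second derivative appears. This step is related to the commutator criterion of Tiedra de Aldecoa \cite{Ti}, in which the normalization is by the elapsed time.

The argument is specific to the Heisenberg case and gives no rate of mixing.

\subsection*{Outline}
Section~\ref{sec:results} states the theorem for nilflows (Theorem~\ref{thm:flows}) and for special flows (Theorem~\ref{thm:main}), and puts roof functions in a normal form. The stretch of Birkhoff sums (Theorem~\ref{thm:stretch}) is proved in Section~\ref{sec:stretch}, and mixing (Theorem~\ref{thm:mixing}) in Section~\ref{sec:mixing}. Theorems~\ref{thm:flows} and~\ref{thm:main} are deduced in Section~\ref{sec:equivalences}.

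\section{Definitions and main results}\label{sec:results}

We write $\T=\R/\Z$, $e(t)=e^{2\pi i t}$ and $e_{m,k}(x,y)=e(mx+ky)$. The spaces denoted by $C^\infty$ consist of real-valued functions.

\subsection{Time-changes of Heisenberg nilflows}\label{sec:nilflows}
The \emph{Heisenberg group} $H$ is $\R^3$ with the product
\[
[a,b,c]\,[a',b',c']=[a+a',\,b+b',\,c+c'+ab'].
\]
Up to an automorphism, every lattice of $H$ is of the form
\[
\Gamma=\{[a,b,c/E] : a,b,c\in\Z\}
\]
for an integer $E\geq1$. An element $W$ of the Lie algebra generates the \emph{nilflow} $h_t(\Gamma g)=\Gamma g\exp(tW)$ on $M=\Gamma\backslash H$, which preserves the Haar measure.

For a positive $\tau\in C^\infty(M)$, the \emph{time-change} $h^\tau$ is the flow of the vector field $W/\tau$. It preserves the probability measure whose density is proportional to $\tau$. It is \emph{smoothly trivial} if $\tau-c=Wv$ for some constant $c$ and some $v\in C^\infty(M)$.

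\begin{thm}[Mixing time-changes \cite{AFU}]\label{thm:flows}
Let $h$ be a uniquely ergodic Heisenberg nilflow. There are a dense subspace $\mathcal A\subset C^\infty(M)$ and a subspace $\TT_h\subset\mathcal A$ of countable codimension such that, for positive $\tau\in\mathcal A$, the following are equivalent:
\begin{enumerate}
\item $\tau\notin\TT_h$;
\item $h^\tau$ is not smoothly trivial;
\item $h^\tau$ is weak mixing;
\item $h^\tau$ is mixing.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{AFU} a time-change is introduced through its speed, but the space $\mathcal A$ is defined through a formula which gives the return time as an integral along the nilflow. The integrand in that formula has to be the reciprocal of the speed. We therefore label time-changes by this reciprocal $\tau$ from the start.
\end{rem}

\subsection{Special flows over skew-shifts}\label{sec:special}
Fix an irrational $\alpha$, a real $\beta$ and an integer $E\geq1$. The \emph{skew-shift} $f(x,y)=(x+\alpha,\,y+Ex+\beta)$ of $\T^2$ has iterates
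\begin{equation}\label{eq:iterates}
f^n(x,y)=\Bigl(x+n\alpha,\ y+nEx+n\beta+\tbinom n2E\alpha\Bigr),\qquad n\in\Z.
\end{equation}
The standard skew-shift has $E=1$; allowing any $E$ lets us treat all lattices at once. The \emph{Birkhoff sums} $S_ng$, $n\in\Z$, are defined by $S_0g=0$ and $S_{n+1}g=S_ng+g\circ f^n$. They satisfy
\begin{equation}\label{eq:telescope}
S_ng\circ f-S_ng=g\circ f^n-g.
\end{equation}
A prime on a function denotes $\partial/\partial y$. By \eqref{eq:iterates}, $(S_ng)'=S_ng'$. By a theorem of Furstenberg \cite{Fu}, the Lebesgue measure $\Leb$ is the only $f$-invariant probability measure. Hence $S_ng/n\to\int g$ uniformly for every continuous $g$.

For $\Phi\in C^\infty(\T^2)$ put $\bar\Phi=\int\Phi$. If $\Phi>0$, let $M_\Phi$ be the compact manifold obtained from $\T^2\times\R$ by the identifications
\begin{equation}\label{eq:identify}
(p,s)\sim\bigl(f^np,\ s-S_n\Phi(p)\bigr),\qquad n\in\Z.
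\end{equation}
The \emph{special flow} $f^\Phi$ is the flow $f^\Phi_t(p,s)=(p,s+t)$ on $M_\Phi$. It preserves the probability measure $\mu$ given by $\bar\Phi^{-1}\ud p\ud s$ on the fundamental domain $\{0\leq s<\Phi(p)\}$, and it is ergodic because $f$ is. A function $u\circ f-u$ is called the \emph{coboundary} of $u$. The flow $f^\Phi$ is \emph{smoothly trivial} if $\Phi-\bar\Phi$ is the coboundary of a smooth function.

\begin{thm}[Mixing special flows \cite{AFU}]\label{thm:main}
There are a dense subspace $\RR\subset C^\infty(\T^2)$ and a subspace $\TT_f\subset\RR$ of countable codimension such that, for positive $\Phi\in\RR$, the following are equivalent:
\begin{enumerate}
\item $\Phi\notin\TT_f$;
\item $f^\Phi$ is not smoothly trivial;
\item $f^\Phi$ is weak mixing;
\item $f^\Phi$ is mixing.
\end{enumerate}
\end{thm}

\subsection{Trivial and mixing roof functions}\label{sec:roofs}
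Fix $k\geq1$. By \eqref{eq:iterates}, $e_{m,k}\circ f^j$ equals $e_{m+jEk,k}$ times a constant of modulus one. Therefore the functions
\begin{equation}\label{eq:basis}
e_{m,k}\circ f^j,\qquad 0\leq m<Ek,\quad j\in\Z,
\end{equation}
form an orthonormal basis of the space $\{c(x)e(ky): c\in L^2(\T)\}$. Katok's invariant distributions \cite[\S11.6.1]{Ka} are
\[
D_{m,k}(\Phi)=\sum_{j\in\Z}\langle\Phi,\,e_{m,k}\circ f^j\rangle,\qquad k\geq1,\quad 0\leq m<Ek.
\]

\begin{defn}[The classes $\RR$ and $\TT_f$]\label{def:classes}
The space $\RR$ consists of the functions in $C^\infty(\T^2)$ of the form $\Phi(x,y)=\sum_{|k|\leq d}c_k(x)e(ky)$, for some $d$, where $c_0$ is a trigonometric polynomial. The space $\TT_f$ consists of the $\Phi\in\RR$ on which all the $D_{m,k}$ vanish.
\end{defn}

These are the classes of \cite{AFU}; see Remark~\ref{rem:same} in Section~\ref{sec:equivalences}. The next lemma is a form of Katok's solution of the cohomological equation.

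\begin{lemma}[Normal form]\label{lemma:normal}
For $\Phi\in\RR$ as above, put
\[
\psi_k=\sum_{0\leq m<Ek}D_{m,k}(\Phi)\,e_{m,k},\qquad \Psi=2\Re\sum_{k=1}^d\psi_k.
\]
Then $\Phi=\bar\Phi+\Psi+u\circ f-u$ for some $u\in C^\infty(\T^2)$.
\end{lemma}

\begin{proof}
Expand $\Phi-c_0=2\Re\sum a_{m,k,j}\,e_{m,k}\circ f^j$ in the bases \eqref{eq:basis}. Finitely many pairs $(m,k)$ occur, the coefficients decay faster than any power of $|j|$, and $\sum_ja_{m,k,j}=D_{m,k}(\Phi)$. The $C^r$ norm of $S_je_{m,k}$ is $O(|j|^{r+1})$, so the series $2\Re\sum a_{m,k,j}\,S_je_{m,k}$ defines a smooth function. By \eqref{eq:telescope}, its coboundary is $\Phi-c_0-\Psi$. Finally, $c_0-\bar\Phi$ is a finite combination of the functions $e(mx)$ with $m\neq0$, and $e(mx)$ is the coboundary of $e(mx)/(e(m\alpha)-1)$.
\end{proof}

The substance of Theorem~\ref{thm:main} is the following implication.

\begin{thm}[Mixing]\label{thm:mixing}
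If $\Phi\in\RR\setminus\TT_f$ is positive, then $f^\Phi$ is mixing.
\end{thm}

For such a roof, one of the functions $\psi_k$ is not zero. The shear comes from applying the next result to it.

\begin{thm}[Stretch of Birkhoff sums]\label{thm:stretch}
Let $k\geq1$ and let $\psi=\sum_{0\leq m<Ek}b_m\,e_{m,k}$, with $b_m\in\C$ not all zero. Then $|S_n\psi|\to\infty$ in measure, that is,
\[
\lim_{n\to\infty}\Leb(|S_n\psi|\leq C)=0\quad\text{for every } C>0.
\]
\end{thm}

\section{Stretch of Birkhoff sums}\label{sec:stretch}

We say that the Birkhoff sums of $\psi$ are \emph{tight} if
\[
\lim_{K\to\infty}\ \sup_{n\geq1}\ \Leb(|S_n\psi|>K)=0.
\]
Theorem~\ref{thm:stretch} follows at once from the two lemmas of this section.

\begin{lemma}[Moments]\label{lemma:moments}
If $\psi$ is as in Theorem~\ref{thm:stretch}, its Birkhoff sums are not tight.
\end{lemma}

\begin{proof}
Put $\theta=Ek\alpha$. By \eqref{eq:iterates},
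\[
|S_ne_{m,k}(x,y)|=|P_n(Ekx+m\alpha+k\beta)|,\quad\text{where}\quad
P_n(\xi)=\sum_{j=0}^{n-1}e\Bigl(\tbinom j2\theta+j\xi\Bigr).
\]
The function $|P_n|^2$ is a real trigonometric polynomial of degree less than $n$ and of mean $n$. For $0<l<n$, its $l$-th Fourier coefficient has modulus
\[
\Bigl|\sum_{j=0}^{n-l-1}e(jl\theta)\Bigr|\leq\frac1{2\|l\theta\|},
\]
where $\|\cdot\|$ is the distance to $\Z$.

Let $n$ be the denominator of a continued fraction convergent of $\theta$. Then $\|l\theta\|\geq1/(2n)$ for $0<l<n$, so the points $l\theta\in\T$, $0\leq l<n$, are $1/(2n)$-separated. On either side of $0$, the $r$-th of these points is thus at distance at least $r/(2n)$ from $0$. Parseval's identity gives
\[
\int_{\T}|P_n|^4\leq n^2+2\sum_{l=1}^{n-1}\frac1{(2\|l\theta\|)^2}
\leq n^2+4\sum_{r\geq1}\frac{n^2}{r^2}\leq 9n^2.
\]
Hence $\|S_n\psi\|_{L^4}\leq B\sqrt{3n}$, where $B=\sum|b_m|$. On the other hand, the family \eqref{eq:basis} is orthonormal, so $\|S_n\psi\|_{L^2}^2=An$, where $A=\sum|b_m|^2>0$. By the Cauchy--Schwarz inequality, for every $K>0$,
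\[
An\leq K^2+\int_{\{|S_n\psi|>K\}}|S_n\psi|^2\leq K^2+3B^2n\,\Leb(|S_n\psi|>K)^{1/2}.
\]
Since $\theta$ is irrational, $n$ can be taken arbitrarily large. It follows that
\[
\sup_{n\geq1}\Leb(|S_n\psi|>K)\geq\frac{A^2}{9B^4}\quad\text{for every }K.\qedhere
\]
\end{proof}

\begin{lemma}[Dichotomy]\label{lemma:dichotomy}
Let $\psi(x,y)=c(x)e(ky)$, with $c$ continuous and $k\neq0$. Then either $|S_n\psi|\to\infty$ in measure, or the Birkhoff sums of $\psi$ are tight.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the image of $\Leb$ under the map
\[
p\longmapsto\bigl(p,\ f^np,\ S_n\psi(p)\bigr)\in\T^2\times\T^2\times\C.
\]
By \eqref{eq:telescope}, each $\nu_n$ is invariant under the homeomorphism
\[
F(p,q,z)=\bigl(fp,\ fq,\ z+\psi(q)-\psi(p)\bigr).
\]
Suppose that $|S_n\psi|$ does not tend to infinity in measure. Then, along some sequence $n\to\infty$, a fixed compact set has $\nu_n$-measure bounded away from zero. Along a subsequence, $n\alpha\to a$ in $\T$, and $\nu_n$ converges, against compactly supported continuous functions, to a measure $\nu$ of total mass $\delta\in(0,1]$. The measure $\nu$ is $F$-invariant. By unique ergodicity, its $p$-marginal is $\delta\,\Leb$.

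Let $\lambda$ be the law of $(p,q)=((x,y),(x+a,\tilde y))$, where $x,y,\tilde y$ are independent and uniform on $\T$. We claim that the $(p,q)$-marginal of $\nu$ is at most $\lambda$. Indeed, by \eqref{eq:iterates}, the integral of $e_{m_1,k_1}(p)\,e_{m_2,k_2}(f^np)$ vanishes unless $k_1+k_2=0$ and $m_1+m_2+nEk_2=0$. For large $n$ this means that $k_1=k_2=m_1+m_2=0$, and then the integral is $e(m_2n\alpha)\to e(m_2a)$. So the $(p,q)$-marginals of $\nu_n$ converge to $\lambda$. Mass can only be lost in the $z$ direction, and the claim follows.

Now fix $\ell\geq1$ and $R>0$, and put $\Delta(p,q)=S_\ell\psi(q)-S_\ell\psi(p)$. Since $\Delta=z\circ F^\ell-z$ and $\nu$ is invariant,
\begin{equation}\label{eq:large}
\nu(|\Delta|>2R)\leq2\,\nu(|z|>R).
\end{equation}
Next, $S_\ell\psi(x,y)=S_\ell\psi(x,0)\,e(ky)$. So under $\lambda$, for given $x$ and $\tilde y$, the number $S_\ell\psi(q)$ is fixed, while $S_\ell\psi(p)$ is uniformly distributed on a circle centered at $0$. A disc of radius $2R$ meets any circle in an arc of length at most $4\pi R$. Therefore
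\begin{equation}\label{eq:small}
\lambda\bigl(|S_\ell\psi(p)|>R^2,\ |\Delta|\leq2R\bigr)\leq\frac{4\pi R}{2\pi R^2}=\frac2R.
\end{equation}
By the claim, \eqref{eq:small} also holds with $\nu$ in place of $\lambda$. Adding \eqref{eq:large}, we obtain
\[
\delta\,\Leb(|S_\ell\psi|>R^2)=\nu\bigl(|S_\ell\psi(p)|>R^2\bigr)\leq2\,\nu(|z|>R)+\frac2R.
\]
The right-hand side does not depend on $\ell$ and tends to $0$ as $R\to\infty$. This is tightness.
\end{proof}

\section{Mixing}\label{sec:mixing}

We now prove Theorem~\ref{thm:mixing}. Fix a positive $\Phi\in\RR\setminus\TT_f$, and let $d$, $\psi_k$ and $\Psi$ be as in Lemma~\ref{lemma:normal}. That lemma gives
\begin{equation}\label{eq:sums}
S_n\Phi=n\bar\Phi+S_n\Psi+O(1),\qquad S_n\Phi'=S_n\Psi'+O(1),
\end{equation}
uniformly in $n$ and on $\T^2$. We regard functions on $M_\Phi$ as functions of $(x,y,s)\in\T^2\times\R$ which respect the identifications \eqref{eq:identify}.

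\subsection{Shearing of one circle}

\begin{lemma}[Shearing]\label{lemma:shear}
Let $t_j\to+\infty$ and $N_j=\lfloor t_j/\bar\Phi\rfloor$. Suppose that $x\in\T$ satisfies
\[
\rho_j:=\max_{y\in\T}|S_{N_j}\Psi'(x,y)|\longrightarrow\infty.
\]
Then, for every $g\in C^\infty(M_\Phi)$ and $s\in\R$, the functions $G_j(y)=\partial_sg(x,y,s+t_j)$ converge weakly to $0$ in $L^2(\T)$.
\end{lemma}

\begin{proof}
The functions $g$ and $\partial_sg$ are bounded, since they are continuous on $M_\Phi$. Write $p=(x,y)$ and $s_j=s+t_j$. All error terms below are uniform in $y$.

For any fixed integer $n$, differentiating the identity $g(p,s_j)=g(f^np,\,s_j-S_n\Phi(p))$ with respect to $y$ gives
\[
g'(p,s_j)=g'\bigl(f^np,\,s_j-S_n\Phi(p)\bigr)-S_n\Phi'(p)\,G_j(y).
\]
We use this at the point $p$ for the integer $n=n(j,y)$ such that $S_n\Phi(p)\leq s_j<S_{n+1}\Phi(p)$. The first term on the right is then a value of $g'$ on the compact set $\T^2\times[0,\max\Phi]$, so
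\begin{equation}\label{eq:derivative}
g'(p,s_j)=-S_n\Phi'(p)\,G_j(y)+O(1).
\end{equation}

Let us replace $n$ by $N_j$. The function $S_{N_j}\Psi(x,\cdot)$ has mean zero and derivative at most $\rho_j$ in modulus, so it is bounded by $\rho_j$. Since $S_n\Phi(p)=N_j\bar\Phi+O(1)$, the first formula in \eqref{eq:sums} yields
\[
|n-N_j|\,\min\Phi\leq|S_n\Phi(p)-S_{N_j}\Phi(p)|\leq\rho_j+O(1).
\]
Up to sign, $S_n\Phi'(p)-S_{N_j}\Phi'(p)$ is therefore a sum of $O(\rho_j)$ consecutive values of $\Phi'$ along an orbit. As $\int\Phi'=0$, this sum is $o(\rho_j)$ by unique ergodicity. Put
\[
Q_j(y)=\rho_j^{-1}S_{N_j}\Psi'(x,y).
\]
By the second formula in \eqref{eq:sums}, $\rho_j^{-1}S_n\Phi'(p)=Q_j(y)+o(1)$, and \eqref{eq:derivative} becomes
\[
Q_j(y)\,G_j(y)=-\rho_j^{-1}g'(x,y,s_j)+o(1).
\]
For every $\zeta\in C^\infty(\T)$, an integration by parts now gives
\begin{equation}\label{eq:weak}
\int_\T Q_jG_j\,\zeta\ud y=\rho_j^{-1}\int_\T g(x,y,s_j)\,\zeta'(y)\ud y+o(1)\longrightarrow0.
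\end{equation}

Let $G$ be the weak limit of a subsequence of the bounded sequence $G_j$. The $Q_j$ are trigonometric polynomials of degree at most $d$ and of uniform norm $1$. So, along a further subsequence, they converge uniformly to a non-zero trigonometric polynomial $Q$. By \eqref{eq:weak}, $QG=0$ almost everywhere. Since $Q$ has finitely many zeros, $G=0$.
\end{proof}

\subsection{Decay of correlations}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
The functions $\partial_sg$, $g\in C^\infty(M_\Phi)$, are dense among the real functions of mean zero in $L^2(\mu)$. Indeed, if $w$ is smooth and has mean zero, then
\[
w-\frac1T\int_0^Tw\circ f^\Phi_t\ud t=\partial_s\int_0^T\Bigl(\frac tT-1\Bigr)\,w\circ f^\Phi_t\ud t,
\]
and the left-hand side tends to $w$ in $L^2(\mu)$ as $T\to\infty$, by the mean ergodic theorem. It is therefore enough to show that, for $g\in C^\infty(M_\Phi)$ and for bounded measurable $\chi$ on $\T^2\times\R$ vanishing outside the fundamental domain, the correlation
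\[
\mathcal C(t)=\frac1{\bar\Phi}\int_0^{\max\Phi}\!\int_\T\left(\int_\T\chi(x,y,s)\,\partial_sg(x,y,s+t)\ud y\right)\mathrm{d}x\ud s
\]
tends to $0$ as $t\to+\infty$.

Take any sequence $t_j\to+\infty$, put $N_j=\lfloor t_j/\bar\Phi\rfloor$, and choose $k$ with $\psi_k\neq0$. The function $|S_{N_j}\psi_k|$ depends only on $x$. By Theorem~\ref{thm:stretch}, after passing to a subsequence, it tends to infinity for almost every $x$. The $k$-th Fourier coefficient of $S_{N_j}\Psi'(x,\cdot)$ has modulus $2\pi k\,|S_{N_j}\psi_k(x,0)|$, so almost every $x$ satisfies the hypothesis of Lemma~\ref{lemma:shear}. For these $x$ and all $s$, the inner integral in $\mathcal C(t_j)$ tends to $0$. By dominated convergence, $\mathcal C(t_j)\to0$ along the subsequence. Since the original sequence was arbitrary, $\mathcal C(t)\to0$.
\end{proof}

\section{Equivalence of non-triviality, weak mixing and mixing}\label{sec:equivalences}

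\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\RR$ and $\TT_f$ be as in Definition~\ref{def:classes}. The space $\RR$ contains all real trigonometric polynomials, so it is dense. The linear map $\Phi\mapsto(D_{m,k}(\Phi))$ on $\RR$ has kernel $\TT_f$, and its values are finitely supported families of complex numbers. Every such family $(b_{m,k})$ is attained, at $\Phi=2\Re\sum b_{m,k}e_{m,k}$. So the codimension of $\TT_f$ is countably infinite.

The implication $(1)\Rightarrow(4)$ is Theorem~\ref{thm:mixing}, and $(4)\Rightarrow(3)$ holds for every flow. If $\Phi-\bar\Phi=u\circ f-u$, then the function
\begin{equation}\label{eq:eigen}
(p,s)\longmapsto e\bigl((s+u(p))/\bar\Phi\bigr)
\end{equation}
respects \eqref{eq:identify} and is a non-constant eigenfunction of $f^\Phi$. This proves $(3)\Rightarrow(2)$. Finally, if $\Phi\in\TT_f$, then $\Psi=0$ in Lemma~\ref{lemma:normal}, and $f^\Phi$ is smoothly trivial. This proves $(2)\Rightarrow(1)$.
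\end{proof}

\begin{rem}\label{rem:same}
In \cite{AFU}, $\TT_f$ is defined as the set of $\Phi\in\RR$ for which $\Phi-c_0$, or equivalently $\Phi-\bar\Phi$, is the coboundary of a measurable function. The two definitions agree. One inclusion is Lemma~\ref{lemma:normal}. For the other, add a constant to make $\Phi$ positive. The eigenfunction \eqref{eq:eigen} makes sense for measurable $u$, so $f^\Phi$ is not mixing, and all the $D_{m,k}(\Phi)$ vanish by Theorem~\ref{thm:mixing}. Thus, within $\RR$, cocycle effectiveness is a consequence of mixing. (In \cite{AFU} it is proved for a larger Sobolev class, which Theorems~\ref{thm:flows} and~\ref{thm:main} do not involve.)
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
We use the classical cross-section, as in \cite{AFU}. The first two coordinates of $H$ project $h$ onto a linear flow on $\T^2$, which is uniquely ergodic and so has irrational slope. Multiplying $W$ by a non-zero constant does not affect properties (2)--(4). We may thus assume that $\exp W=[\alpha,1,\beta/E]$, with $\alpha$ irrational.

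The second coordinate defines a fibration $M\to\T$ and increases at unit speed along $h$. Its fiber over $0$ is the torus $\{\Gamma[x,0,y/E]:(x,y)\in\T^2\}$. Since $[0,1,0]\in\Gamma$ and
\[
[x,0,y/E]\,\exp W=[0,1,0]\,[x+\alpha,\ 0,\ (y+Ex+\beta)/E],
\]
the return map to this torus is the skew-shift $f$, and the return time is $1$. So we may identify $M$ with the manifold $M_1$ of the constant roof $1$, and $W$ with $\partial_s$.

For $\tau\in C^\infty(M)$, put $I\tau(p)=\int_0^1\tau(p,s)\ud s$, and define
\[
\mathcal A=I^{-1}(\RR),\qquad \TT_h=I^{-1}(\TT_f).
\]
The continuous linear map $I:C^\infty(M)\to C^\infty(\T^2)$ has a continuous linear right inverse $J$. It is given by $J\Phi(p,s)=\Phi(p)\kappa(s)$ for $0\leq s\leq1$, where $\kappa$ is smooth, has compact support in $(0,1)$ and has integral $1$. Hence $\mathcal A/\TT_h$ is isomorphic to $\RR/\TT_f$. Moreover $\mathcal A$ is dense: if $\Phi_i\in\RR$ and $\Phi_i\to I\tau$, then $\tau+J(\Phi_i-I\tau)$ lies in $\mathcal A$ and tends to $\tau$.

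Let $\tau>0$. The map $(p,s)\mapsto(p,\int_0^s\tau(p,r)\ud r)$ induces a measure-preserving diffeomorphism $M\to M_{I\tau}$ which conjugates $h^\tau$ to $f^{I\tau}$. So properties (1), (3) and (4) hold for $\tau$ exactly when they hold for $I\tau$. The same is true of (2). If $\tau-c=\partial_sv$ with $v\in C^\infty(M)$, then $I\tau-c$ is the coboundary of $v(\cdot,0)$, and $c$ is the mean of $I\tau$. Conversely, if $I\tau-c=u\circ f-u$ with $u$ smooth, then
\[
v(p,s)=u(p)+\int_0^s(\tau(p,r)-c)\ud r
\]
satisfies $v(p,s+1)=v(fp,s)$, so $v\in C^\infty(M)$, and $\partial_sv=\tau-c$. Theorem~\ref{thm:flows} now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFRU}
A.~Avila, G.~Forni, D.~Ravotti and C.~Ulcigrai.
Mixing for smooth time-changes of general nilflows.
\emph{Adv. Math.} 385: 107759, 2021. arXiv:1905.11628.

\bibitem{AFU}
A.~Avila, G.~Forni and C.~Ulcigrai.
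Mixing for time-changes of Heisenberg nilflows.
\emph{J. Differential Geom.} 89: 369--410, 2011. We refer to the version arXiv:1003.4636 of March 2010.

\bibitem{CKMS}
C.~Chen, B.~Kerr, J.~Maynard and I.~E.~Shparlinski.
Metric theory of Weyl sums.
arXiv:2011.09306.

\bibitem{Fa1}
B.~Fayad.
Analytic mixing reparametrizations of irrational flows.
\emph{Ergodic Theory Dynam. Systems} 22: 437--468, 2002.

\bibitem{Fa2}
B.~Fayad.
On the ergodicity of the Weyl sums cocycle.
arXiv:math/0509625.

\bibitem{FF}
L.~Flaminio and G.~Forni.
Equidistribution of nilflows and applications to theta sums.
\emph{Ergodic Theory Dynam. Systems} 26: 409--433, 2006.

\bibitem{FK}
G.~Forni and A.~Kanigowski.
Time-changes of Heisenberg nilflows.
\emph{Ast\'erisque} 416: 253--299, 2020. arXiv:1711.05543.

\bibitem{FU}
G.~Forni and C.~Ulcigrai.
Time-changes of horocycle flows.
\emph{J. Mod. Dyn.} 6: 251--273, 2012.

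\bibitem{FL}
K.~Fr\c{a}czek and M.~Lema\'nczyk.
A class of special flows over irrational rotations which is disjoint from mixing flows.
\emph{Ergodic Theory Dynam. Systems} 24: 1083--1095, 2004.

\bibitem{Fu}
H.~Furstenberg.
Strict ergodicity and transformation of the torus.
\emph{Amer. J. Math.} 83: 573--601, 1961.

\bibitem{Ka}
A.~Katok.
\emph{Combinatorial Constructions in Ergodic Theory and Dynamics}.
University Lecture Series 30, American Mathematical Society, Providence, RI, 2003.

\bibitem{Ko}
A.~V.~Ko\v{c}ergin.
Mixing in special flows over a shifting of segments and in smooth flows on surfaces.
\emph{Mat. Sb.} 96(138): 471--502, 1975.

\bibitem{Ma}
B.~Marcus.
Ergodic properties of horocycle flows for surfaces of negative curvature.
\emph{Ann. of Math.} 105: 81--105, 1977.

\bibitem{Ra}
D.~Ravotti.
Mixing for suspension flows over skew-translations and time-changes of quasi-abelian filiform nilflows.
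\emph{Ergodic Theory Dynam. Systems} 39: 3407--3436, 2019. arXiv:1706.09385.

\bibitem{Ti}
R.~Tiedra de Aldecoa.
Commutator criteria for strong mixing.
arXiv:1406.5777.

\end{thebibliography}

\end{document}
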